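\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\repair}{\textsc{Repair}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hfill$\Box$\endtrivlist}

\begin{document}
\title{Dynamic Trees with Exactly Optimal Access Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An optimal alphabetic tree is a leaf-oriented binary search tree of minimum total search cost for given access frequencies. Hu and Tucker showed in 1971 how to construct one. When the frequencies change, the known methods either settle for an approximation or construct the tree again.

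We show how to maintain an \emph{exactly} optimal alphabetic tree in polylogarithmic worst-case time per operation. An access, insertion or deletion of an element $e_i$ is processed deterministically in $O(\log(2W/w_i)\log^3 n)$ time, where $w_i$ is its frequency, $W$ is the total frequency and $n$ is the number of elements. The tree is stored implicitly. A search makes exactly the comparisons of the optimal tree and takes polylogarithmic time. This gives the alphabetic counterpart of dynamic Huffman coding and answers a question of Bruno, De Prisco and Vaccaro.

Three lower bounds delimit the result. An explicit optimal tree needs $\Omega(n)$ amortized changes per access. Arbitrary changes of frequencies need $n^{1/2-o(1)}$ time under the OMv conjecture. In Knuth's model, where searches can also end at internal nodes, even unit changes need $n^{1-o(1)}$ time under the Strong Exponential Time Hypothesis.
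\end{abstract}

\section{Introduction}
\label{sec:intro}
A dictionary should find its popular elements quickly. We study dictionaries that are organized as leaf-oriented, or \emph{alphabetic}, binary search trees. The elements $e_1<\dots<e_n$ are the leaves, in this order. Every internal node has two children and directs a search with one comparison. If $e_i$ has been accessed $w_i$ times and has depth $d_i$, the \emph{cost} of the tree is $\sum_i w_id_i$. A tree of minimum cost is \emph{optimal}.

Frequencies are seldom known in advance, so one would like a tree that is always optimal for the accesses seen so far. If the leaves may be permuted, this is dynamic Huffman coding, which has had an efficient exact solution since the 1970s. For ordered leaves only approximate solutions were known. The closest one is due to Golin, Iacono, Langerman, Munro and Nekrich~\cite{GILMN}, whose trees are within an additive constant per access of the optimum.

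In this paper we remove the error altogether. We maintain an optimal tree, and each operation takes polylogarithmic time in the worst case.

\paragraph*{Previous and Related Work.}
Gilbert and Moore~\cite{GM} computed optimal trees in cubic time. Knuth~\cite{Knuth71} gave a quadratic algorithm for a more general model, in which keys at internal nodes are accessed too. Alphabetic trees can be constructed in $O(n\log n)$ time by the algorithms of Hu and Tucker~\cite{HT} and of Garsia and Wachs~\cite{GW}. Klawe and Mumey~\cite{KM} and Larmore and Przytycka~\cite{LP} obtained faster algorithms for special inputs by working upwards through the valleys of the weight sequence.

For changing frequencies, D-trees~\cite{Mehlhorn} and splay trees~\cite{ST} approximate the optimal cost within a constant factor. The structure of~\cite{GILMN} keeps $e_i$ at depth $\min(\log(W/w_i),\log n)+O(f)$, where $W=\sum_iw_i$, and its update time is $O(\log^{(f)}n+f)$.\footnote{Logarithms are binary, and $\log^{(f)}$ is the $f$-fold iterated logarithm.}

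Faller~\cite{Faller}, Gallager~\cite{Gallager}, Knuth~\cite{Knuth85} and Vitter~\cite{Vitter} maintain an exact Huffman tree under unit changes of weights. Known adaptive \emph{alphabetic} codes~\cite{Gagie04,GN,GILMN,Gagie21} have good bounds in terms of the entropy, but they are not optimal for the current frequencies. The survey of Bruno, De Prisco and Vaccaro~\cite{BDV} asks for an efficient way to update optimal alphabetic codes, in the spirit of Knuth's algorithm for Huffman codes; see also~\cite{Gagie21}. We know of no earlier method that is faster than rebuilding.

\paragraph*{Notation.}
We identify $e_i$ with its position $i$ and call it a \emph{leaf}. Its \emph{weight} $w_i$ is a positive integer, except in Section~\ref{sec:sweep} and in one auxiliary instance, where it is a positive real. The weight $w(u)$ of a node or an interval $u$ is the total weight of its leaves. The cost of a tree equals the total weight of its internal nodes, and we define the cost of a forest in the same way. $\OPT$ is the cost of an optimal tree. An \emph{update} raises or lowers one weight by one, or inserts or deletes a leaf of weight one at a given place. We use a word RAM with $\Omega(\log W)$-bit words and assume that $n\ge2$ at all times.

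\paragraph*{Relation Between Explicit and Implicit Trees.}
A dynamic Huffman algorithm changes a few pointers per level of the tree. No such algorithm exists for optimal alphabetic trees, because $\Omega(n)$ pointers may have to change per access (Theorem~\ref{thm:explicit}). We therefore store the tree \emph{implicitly}: a node is a handle of $O(1)$ words, and its children are computed on demand. This computation never compares elements. A search thus uses exactly the comparisons that it would use in the explicit tree.

\paragraph*{Our Results.}
Our main result, Theorem~\ref{thm:main}, is a deterministic structure of $O(n\log n)$ words that represents an optimal tree. An update of $e_i$ takes $O(\log(2W/w_i)\log^3n)$ worst-case time, and moving from a node to a child takes $O(\log^3n)$ time. A search for $e_i$ makes $d_i$ comparisons and takes $O(d_i\log W\log^3n)$ time. Our operations are slower than those of~\cite{GILMN} by polylogarithmic factors, and in exchange there is no error term. The same structure maintains an optimal alphabetic code (Appendix~\ref{app:codes}).

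We begin by recasting the Hu--Tucker algorithm as a sweep whose outcome does not depend on how ties are broken (Section~\ref{sec:sweep}). The sweep is close to the static algorithms of~\cite{KM,LP}. Next we build an optimal tree from the top down, using only counts of the steps of the sweep (Section~\ref{sec:tree}). These counts are orthogonal range queries, so the tree need not be stored (Section~\ref{sec:implicit}). Finally we show that, with a suitable rule for ties, an update changes only polylogarithmically many of the stored points, and that these can be found quickly (Section~\ref{sec:updates}). As in dynamic Huffman coding, the underlying reason is that one sequence of merges is valid both before and after a unit change.

Section~\ref{sec:lower} shows that an implicit representation is necessary. Under standard conjectures, so are the restrictions to small changes and to leaf-oriented trees.

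\section{Preliminaries}
\label{sec:prelim}
The first phase of the Hu--Tucker algorithm works on a list of nodes, initially the leaves. Two nodes of the list are \emph{compatible} if no leaf of the list lies between them. In each step a compatible pair of smallest total weight is replaced by a new non-leaf node of that weight, which takes the place of the left member. Thus every node stands at the position of its leftmost leaf. Weights are \emph{generic} if distinct sets of leaves have distinct weights.

\begin{fact}[\cite{HT}]
\label{fact:HT}
For generic positive weights, the $n-1$ nodes created by this process have total weight $\OPT$.
\end{fact}

The following bound is well known; a proof is in Appendix~\ref{app:depth}.
\begin{fact}
\label{fact:depth}
In an optimal tree for positive weights, $d_i\le2\log(W/w_i)+2$.
\end{fact}

We also need range trees.
\begin{fact}[\cite{WL}]
\label{fact:range}
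A set of $O(n)$ planar points with multiplicities can be stored in $O(n\log n)$ words so that each of the following takes $O(\log^2n)$ worst-case time: inserting a point, deleting a point, finding the total multiplicity in an axis-parallel rectangle, and finding the highest point in such a rectangle.
\end{fact}
Our coordinates involve positions in a dynamic list, which can be compared in constant time~\cite{DS}. A deleted position is kept as a dummy, ignored by all counts, while some structure still refers to it. Finally, an insertion, deletion, split or concatenation of AVL trees takes $O(\log n)$ time and changes the subtrees of $O(\log n)$ nodes, all of which it visits~\cite[Section 6.2.3]{TAOCP}.

\section{Warm-Up: The Optimal Cost by a Sweep}
\label{sec:sweep}
We first compute $\OPT$ for fixed weights. The sweep handles two kinds of \emph{nodes}: leaves, and \emph{packages}, which it creates from pairs of nodes. At the start there are only leaves, all unprocessed. A \emph{component} is a maximal interval of processed leaves. A node \emph{lies in} an interval if all its leaves do.

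In each step we choose an unprocessed node $z$ of smallest weight and mark it as processed. If $z$ is a leaf, this unites it with the adjacent components. Let $C$ be the component in which $z$ now lies.
\begin{itemize}
\item If no node is waiting in $C$, then $z$ starts to \emph{wait}. We call $z$ an \emph{opener}.
\item Otherwise $z$ is a \emph{closer}. Among the nodes waiting in $C$, the one processed earliest is its \emph{partner}. The closer and its partner are \emph{consumed}, and they become the children of a new unprocessed package. This is a \emph{merge}; its weight is that of the package.
\end{itemize}
After each step at most one node waits in each component. The sweep ends after $n-1$ merges. An execution, with any choices among nodes of equal weight, is a \emph{run}. The words ``earlier'' and ``later'' always refer to the order of processing.

Nodes are processed in nondecreasing order of weight. \emph{Level $h$} consists of the steps that process nodes of weight $h$. The components before level $h$ are the maximal intervals of leaves of weight less than $h$; we call them \emph{$h$-basins}. The components after level $h$ are the maximal intervals of leaves of weight at most $h$; we call them \emph{$h$-valleys}.

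We attach three things to a node $z$ that is processed in step number $\tau$.
\begin{itemize}
\item Its \emph{stamp} $\kappa(z)$ is $(2w(z),\tau)$ if $z$ is an opener, and $(w(z)+w(u),\tau)$ if $z$ is a closer with partner $u$. Stamps are compared lexicographically.
\item Its \emph{site} is $z$ itself if $z$ is a leaf, and the leftmost leaf of $C$ otherwise.
\item Its \emph{territory} is $C$, unless $z$ is both a leaf and a closer. In that case it consists of $z$ and the component in which the partner was waiting.
\end{itemize}
The stamp, site and territory of a merge are those of its closer. A node is \emph{consumed by time $K$} if a merge with stamp at most $K$ consumes it. Note that an opener has a smaller stamp than the merge that consumes it, and that stamps order the openers in the order of processing.

\begin{lemma}
\label{lem:territory}
(a) A node that waits in a component is the latest opener in that component.
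(b) Every node that is earlier than $z$ and lies in the territory of $z$ is consumed by time $\kappa(z)$.
\end{lemma}
\begin{proof}
Part (a) follows by induction. After a step with an opener, that opener waits. After a step with a closer, a node waits in $C$ only if the closer is a leaf with waiting nodes on both sides, and then the later of the two remains.

For (b), let $a$ be such a node. If $z$ is an opener, then $a$ is not waiting. It was therefore consumed by a merge of two nodes earlier than $z$, and this merge has a smaller stamp than $z$. If $z$ is a closer with partner $u\ne a$, then $a$ was consumed inside the component of $u$. The closer of that merge is earlier than $z$, and by (a) its opener is earlier than $u$. Again the merge has a smaller stamp than $z$.
\end{proof}

The effect of an entire level can be described without reference to ties.
\begin{lemma}
\label{lem:level}
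Let $V$ be an $h$-valley. Let $Y$ be the multiset of weights that wait in $V$ before level $h$, and let $b$ nodes of weight $h$ lie in $V$. Repeat the following $b$ times: if $Y$ is empty, add $h$ to it; otherwise remove its smallest member $y$ and output $y+h$. Then the outputs are the weights of the merges in $V$ at level $h$, the number of additions is the number of openers in $V$ at level $h$, and the final $Y$ gives the weight that waits in $V$ after level $h$.
\end{lemma}
\begin{proof}
Every merge at level $h$ has a closer of weight $h$, and at most one node waits at the end. Suppose that all nodes of $Y$ are consumed. Then $b\ge|Y|$, and the remaining $b-|Y|$ nodes of weight $h$ are merged in pairs, with at most one left over. Suppose instead that a node of $Y$ is still waiting. By Lemma~\ref{lem:territory}(a) it is a heaviest node of $Y$, and level $h$ has no opener in $V$. Hence $b=|Y|-1$ and all other nodes of $Y$ are consumed. Both outcomes agree with the procedure.
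\end{proof}
By induction on the levels, the weights of the merges and openers in an $h$-valley up to level $h$, and the weight that waits there afterwards, are the same in all runs. They depend only on the weights of the leaves in that valley.

\begin{lemma}
\label{lem:cost}
In every run the merges have total weight $\OPT$.
\end{lemma}
\begin{proof}
Assume first that the weights are generic. We show by induction that the Hu--Tucker process performs the merges of the run in the order of their stamps. Suppose that it has performed those with stamps below $\kappa(z)$, where $z$ is a closer with partner $u$. Then $u$ and $z$ are in its list. By Lemma~\ref{lem:territory}(b) no other leaf of the territory of $z$ is in the list, so $u$ and $z$ are compatible.

Suppose that a compatible pair $a,b$, with $a$ earlier than $b$, is lighter than $u,z$. Let $z'$ be the first node, from $b$ onwards, after whose step $a$ and $b$ lie in one component. If $z'=b$, then either $a$ was consumed before this step, or $b$ is a closer whose partner is no later than $a$. So $a$ or $b$ is consumed by a merge of weight at most $w(a)+w(b)$. That merge has already been performed, a contradiction. If $z'\neq b$, then $z'$ is a leaf between $a$ and $b$. It is not in the list, so $\kappa(z')<\kappa(z)$. Its territory contains $a$ or $b$, and Lemma~\ref{lem:territory}(b) gives the same contradiction. Hence $u,z$ is the lightest compatible pair, and Fact~\ref{fact:HT} applies.

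For arbitrary weights, take a generic perturbation so small that it preserves all strict inequalities between weights of sets. A run for the perturbed weights is also a run for the original ones. The total weight of the merges is the same in all runs, and $\OPT$ is continuous in the weights. Letting the perturbation tend to zero proves the lemma.
\end{proof}

\section{Optimal Static Trees}
\label{sec:tree}
The merges of a run need not form a search tree. For the weights $4,3,3,4$, the two middle leaves are merged first and the two outer leaves next. We now derive a search tree from any fixed run.

Let $K$ be a stamp or $\pm\infty$. A leaf is \emph{free} at time $K$ if it is not consumed by time $K$. A \emph{block} at time $K$ is a maximal interval of leaves that are not free. Let $N_K(I)$ be the number of merges with stamp at most $K$ and site in the interval $I$.

By Lemma~\ref{lem:territory}(b), the territory of a merge with stamp at most $K$ is contained in one block. This territory contains the site of the merge, the site of its opener and the leaves below it. It also contains the sites of the merges that created its two children, and those merges have smaller stamps. Consequently, for a block $R$, the merges counted by $N_K(R)$ form a forest whose leaves are exactly the leaves of $R$. The forest has
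\[
m=|R|-N_K(R)
\]
roots. All of them are packages, so $N_K(R)\ge m$, and their total weight is $w(R)$.

We define a sequence $\cF(R,K)$ of $m$ search trees whose leaves, read from left to right, are $R$. Sort the merges with site in $R$ by stamp. Let $K'$ be the stamp of merge number $|R|-2m$, or $-\infty$ if this number is zero. Then $K'<K$. The free leaves and the blocks at time $K'$ partition $R$; we call them the \emph{pieces} of $(R,K)$. Each free leaf supplies a one-node tree, and each block $R'$ supplies the trees of $\cF(R',K')$. Together the pieces supply a sequence of $|R|-N_{K'}(R)=2m$ trees. For $j=1,\dots,m$, the $j$-th tree of $\cF(R,K)$ has trees $2j-1$ and $2j$ of this sequence as its two subtrees.

At time $+\infty$ all leaves form one block, and $m=1$. Let $T$ be the single tree of $\cF([1,n],+\infty)$.

\begin{lemma}
\label{lem:tree}
$T$ is an optimal tree.
\end{lemma}
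\begin{proof}
We show by induction that the cost of $\cF(R,K)$ is at most the total weight of the merges counted by $N_K(R)$. The trees supplied by the pieces cost at most the weight of the first $|R|-2m$ of these merges. The $m$ new roots cost $w(R)$. The remaining $m$ merges are the heaviest ones counted by $N_K(R)$. They therefore weigh at least as much as the $m$ roots of the forest of merges, that is, at least $w(R)$. This completes the induction, and Lemma~\ref{lem:cost} shows that $T$ costs at most $\OPT$.
\end{proof}

To find pieces we must find free leaves. Call a leaf \emph{marked} at time $K$ if its stamp exceeds $K$. Marked leaves are free, and an unmarked leaf can be free only if it is an opener. The next lemma shows that there is at most one free leaf between consecutive marked leaves, and it tells us how to find it.

\begin{lemma}
\label{lem:free}
Let $I$ be a maximal interval of leaves that are unmarked at time $K$. Let $O$ be the set of openers with site in $I$ and stamp at most $K$. All members of $O$, except possibly the latest, are consumed by time $K$. All members are consumed by time $K$ if and only if $|O|=N_K(I)$.
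\end{lemma}
\begin{proof}
Let $a,b\in O$ with $a$ earlier than $b$. Let $z$ be the first node, from $b$ onwards, after whose step $a$ and $b$ lie in one component. Either $z=b$ or $z$ is a leaf between the two sites. In both cases $\kappa(z)\le K$. If $a$ lies in the territory of $z$, then $a$ is consumed by time $K$ by Lemma~\ref{lem:territory}(b).

Otherwise $z$ is a leaf and a closer, and its partner $u$ was waiting on the side of $b$. By Lemma~\ref{lem:territory}(a), $u$ is no earlier than $b$. If $a$ were still waiting, then $z$ would have taken $a$ instead of $u$. So $a$ was consumed by a closer earlier than $z$, in a merge of weight at most $w(u)+w(z)$. The stamp of this merge is below $\kappa(z)$.

The territory of a merge with stamp at most $K$ contains no marked leaf. Hence the site of such a merge is in $I$ if and only if the site of its opener is. Thus exactly $N_K(I)$ members of $O$ are consumed by time $K$.
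\end{proof}

\section{Implicit Trees}
\label{sec:implicit}
From now on the weights are integers. We store one particular run, chosen so that little of its description changes in an update.

The leaves of weight $h$ in one $h$-valley form a \emph{class}. We keep each class in an AVL tree, ordered by position. The \emph{rank} of a leaf is the height of its node in this tree, counted from $1$. Level $h$ of the \emph{standard run} consists of two kinds of \emph{events}. First we visit the $h$-basins from left to right. If packages of weight $h$ lie in a basin, we process all of them; this is a \emph{pool event}, and it has rank $0$. Then we process the leaves of weight $h$ by increasing rank, and from left to right within a rank. Each of these steps is a \emph{leaf event}. In stamps we replace the step number by the tuple (level, rank, site, index within the event), which gives the same order.

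Consider the event of a leaf $\ell$ of weight $h$. The AVL descendants of $\ell$ have been processed, and its AVL ancestors have not. So the component formed by $\ell$ is the open interval between the two leaves of weight at least $h$ that immediately precede and follow the AVL subtree of $\ell$. We put sentinels of infinite weight at both ends of the list.

The \emph{record} of a leaf event says whether the leaf is an opener, and otherwise gives the weight of its partner. The record of a pool event gives the number of its packages and the weight $y$, if any, that was waiting in the basin. Records determine all stamps. We store the following.
\begin{itemize}
\item The records, in a balanced tree ordered by level, rank and site.
\item The leaves, in a balanced tree ordered by position, with subtree maxima of the pairs (weight, rank) and of the stamps. It finds basins, valleys, the components next to a leaf event, and the nearest marked leaves in $O(\log n)$ time.
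\item The set $\cM$ of points (site, stamp) of all merges, and the set $\cO$ of these points for all openers, using Fact~\ref{fact:range}. We also keep $\cM$ sorted by stamp, and we keep the total weight of the merges, which is $\OPT$.
\end{itemize}
All balanced trees have subtree sizes. A pool event at level $h$ has at most one merge of weight $y+h$, a group of merges of weight $2h$, and a group of openers. We store each group as one point with a multiplicity and omit the index from its stamp. A bound $K$ can cut only the groups of the event to which $K$ belongs, and the parts below $K$ are computed from its record in constant time. We represent the site of a pool event as ``just after $p$'', where $p$ is the leaf that bounds the basin on the left. This representation is unaffected by insertions into the basin. There are $O(n)$ events, so the space is $O(n\log n)$.

We do not store the waiting weights of components in general, because one update can change many of them. Instead we compute them as follows. Let $J$ be a component at a moment when the processed nodes in $J$ are exactly those of weight at most $g$. This covers an $h$-basin before its pool event, with $g=h-1$. It also covers a component next to a leaf event of level $h$, and an $h$-valley after level $h$, both with $g=h$. Merges consume nodes in pairs. Hence a node waits in $J$ if and only if
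\begin{equation}
\label{eq:wait}
|J|+\#\{\text{merges with site in $J$ and weight at most $g$}\}\quad\text{is odd.}
\end{equation}
By Lemma~\ref{lem:territory}(a), its weight is then the largest weight at most $g$ of an opener with site in $J$. So the waiting weight is found in $O(\log^2n)$ time. Only events inside $J$ of level at most $g$ contribute to these two queries.

We can now navigate the tree $T$ of the standard run. The handle $(R,K,j)$ stands for the root of the $j$-th tree of $\cF(R,K)$. One range count gives $m$, and a binary search over $\cM$ gives $K'$ in $O(\log^3n)$ time. Given a leaf $p\in R$, we find its piece in $O(\log^2n)$ time. If $p$ is marked at time $K'$, it is a piece by itself. Otherwise we find the maximal unmarked interval $I$ around $p$. By Lemma~\ref{lem:free}, two range counts and one highest-point query find the free leaf in $I$, if there is one. This determines the piece of $p$. If $L$ is the part of $R$ to the left of this piece, then $|L|-N_{K'}(L)$ of the $2m$ trees precede it. A binary search over $p$ therefore finds the piece that supplies tree $2j-1$ or tree $2j$, and the number of this tree within the piece. This is the handle of the required child, or a leaf.

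A search compares its argument with the leftmost leaf of the right subtree of the current node. By Fact~\ref{fact:depth} we reach this leaf in $O(\log W)$ moves.

\begin{lemma}
\label{lem:navigate}
The stored data represent an optimal tree $T$. A child of a node of $T$ is found in $O(\log^3n)$ time. A search for $e_i$ makes $d_i$ comparisons and takes $O(d_i\log W\log^3n)$ time.
\end{lemma}

\section{Updates}
\label{sec:updates}
An update changes the weight of a leaf $i$ between $x$ and $x+1$, in either direction. The case $x=0$ stands for an insertion or a deletion. Let $w^-$ and $w^+$ be the lighter and the heavier instance. One of them is the \emph{old} instance and the other is the \emph{new} one. We keep two copies of the data structure. One is left unchanged during the update and answers queries about the old instance. At the end we repeat all changes on it.

We begin by removing the record of $i$, if it has one, and by updating the list of leaves and the classes. When the weight rises from $x\ge1$, the class of $i$ is split at $i$, and $i$ joins a possibly empty class of weight $x+1$. A decrease does the reverse. For $x=0$ we insert $i$ into, or delete it from, a class of weight $1$. No other class changes. The $O(\log n)$ leaves whose AVL subtrees change are called \emph{touched}, and we refresh their ranks. It remains to correct the records, which we do in increasing order of level.

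\subsection{Repairing One Level}
Procedure $\repair(h)$ assumes that the records of all levels below $h$ are correct for the new instance. Let $p$ and $q$ be the nearest leaves of weight at least $h$ strictly to the left and to the right of $i$. The following events of level $h$ are \emph{suspect}:
\begin{itemize}
\item the pool events between $p$ and $q$, of which each instance has at most two;
\item the events of the touched leaves of weight $h$;
\item the events of those of $p,q,i$ that have weight $h$ in the new instance, and of their AVL ancestors.
\end{itemize}
There are $O(\log n)$ suspect events. We delete their old records and points. Then we compute the new pool records between $p$ and $q$. The number of packages in a basin is the number of merges of weight $h$ with site in it, and the waiting weight is given by~\eqref{eq:wait}. Finally we compute the records of the suspect leaves by increasing rank, applying~\eqref{eq:wait} to the components on both sides. Each record and its points are inserted as soon as they are computed.

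\begin{lemma}
\label{lem:repair}
$\repair(h)$ makes all records of level $h$ correct in $O(\log^3n)$ time.
\end{lemma}
\begin{proof}
A pool event that is not suspect has the same basin, with the same weights, in both instances. By Lemma~\ref{lem:level} its record is unchanged.

Let $\ell$ be a leaf of weight $h$ that is not suspect, say to the left of $i$. Its AVL subtree, and hence its rank, is unchanged. The subtree does not contain $p$, so the component formed by $\ell$ lies to the left of $p$. The two components next to $\ell$ are therefore the same in both instances and have the same weights. The steps inside each of them form a run on that interval alone, complete through level $h$. By Lemma~\ref{lem:level} the two waiting weights are unchanged, and so is the record of $\ell$.

The queries for a suspect event depend only on lower levels and on events of level $h$ and smaller rank. All of these are correct when the queries are made. Each suspect event costs $O(\log^2n)$ time.
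\end{proof}

\subsection{Finding the Levels to Repair}
There can be $\Omega(n)$ levels, and most of them must be skipped. To compare the two instances we use a third instance $w^\circ$, in which $i$ has weight $x+\half$. Fix a run $\rho$ for $w^\circ$. This run is used only in the analysis. Let $u_0=i,u_1,\dots,u_r$ be the nodes of $\rho$ that contain $i$, and let $u_j$ have weight $x_j+\half$. Then $x=x_0<x_1<\dots<x_r$ are integers, and all other nodes have integer weights.

Rounding preserves weak inequalities. So rounding all weights in $\rho$ up gives a run for $w^+$. If $x\ge1$, rounding them down gives a run for $w^-$.

If $x=0$, then $x_1$ is the smallest weight of a neighbor of $i$. Before level $x_1$, the leaf $i$ waits alone and everything else behaves as in $w^-$. Apply Lemma~\ref{lem:level} to the $x_1$-valley of $i$. The first repetition removes $\half$ and creates $u_1$. The other $b-1$ repetitions are the first $b-1$ repetitions for $w^-$. Processing $u_1$, with its weight rounded down, is the last repetition for $w^-$. Thus after level $x_1+\half$ the rounded-down run has the same waiting and unprocessed weights in every valley as $w^-$ has after level $x_1$. By Lemma~\ref{lem:level}, it has the same outcome as $w^-$ at every later level.

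If $x\ge1$, we first repair levels $x$ and $x+1$. Lower levels need no repair, since their valleys and classes are unchanged. If $x=0$, we first repair levels $1$, $x_1$ and $x_1+1$. For $1<h<x_1$ the only $h$-valley that differs is $\{i\}$, and it has no event of level $h$. All touched leaves belong to these initial levels.

Now suppose that we have just repaired level $h$, which is the last initial level or a later one, and that all levels up to $h$ are correct. For $g\ge h$ let $V_g$ be the $g$-valley around the position of $i$. We compute the weights $y^-$ and $y^+$ that wait in $V_h$ after level $h$ in the two instances. They are the waiting weight of $\rho$ after level $h+\half$, rounded down, and its waiting weight after level $h$, rounded up. If $h$ is not one of the $x_j$, these two moments of $\rho$ coincide, and we let $u_j$ be the unconsumed node that contains $i$ at that moment. There are three cases, and the values $y^-,y^+$ tell us which one holds.

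\emph{Case 1: $h=x_j$ for some $j$.} The two moments differ by the step that processes $u_j$, so exactly one of $y^-,y^+$ exists. We repair level $h+1$ next.

\emph{Case 2: $u_j$ is unprocessed.} Then $y^-$ and $y^+$ are equal or both absent. At a level $g$ with $h<g<x_j$, the two instances have the same classes, and every basin has the same waiting weight and the same number of packages of weight $g$. So the records of these levels are unchanged. We repair level $x_j$ next.

To find $x_j$, note that the merges of levels up to $h$ with weight above $h$ correspond to the unprocessed packages. Their weights agree in the two instances, except that $x_j$ is exchanged for $x_j+1$. Thus $x_j$ is the smallest weight above $h$ whose multiplicity in $\cM$ has changed since the update began. We keep the nonzero net changes in a balanced tree.

\emph{Case 3: $u_j$ is waiting.} Then $y^-=x_j$ and $y^+=x_j+1$. We repair next the level at which $\rho$ consumes $u_j$. If there is no such level, the update is complete.

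We must check that the levels skipped in Case 3 are unchanged. Let $u_j$ still be waiting after level $g>h$. The input to level $g$ differs between the instances only in the weight of $u_j$. Apply Lemma~\ref{lem:level} to $V_g$ in $\rho$. Since $u_j$ survives, $b=|Y|-1$ and all other members of $Y$ are at most $x_j$. If $V_g$ has $k$ leaves of weight $g$, then $b\ge k$ and $|Y|\le k+1$. Hence $V_g$ has no pool event at level $g$, and these $k$ leaves separate $k+1$ basins, each with a waiting node. In both instances, every leaf event in $V_g$ therefore sees two waiting weights, records the smaller and passes on the larger. Raising a largest member of $Y$ from $x_j$ to $x_j+1$ changes none of these records.

We must also find the level that consumes $u_j$. By Lemma~\ref{lem:territory}(a), $u_j$ is still waiting after level $g$ if and only if some node waits in $V_g$ and no opener in $V_g$ is later than $u_j$. An opener is later than $u_j$ exactly when its weight, rounded down, is at least $x_j+1$. It is $u_j$ or a later opener exactly when its weight, rounded up, is at least $x_j+1$. So the second condition says that the number of openers in $V_g$ with weight in $[x_j+1,g]$ is $0$ in $w^-$, or equivalently $1$ in $w^+$. By Lemma~\ref{lem:level} these numbers do not depend on the run. We can thus test both conditions in the old instance in $O(\log^2n)$ time. The required level is the weight of the sibling of $u_j$, and so it is the level of some old event. A binary search over the old events finds it in $O(\log^3n)$ time.

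Every repaired level is $1$, or $x_j$, or $x_j+1$, or the weight of the sibling of $u_j$, for some $j$. So there are $O(r+1)$ repairs. It remains to bound $r$. Rounding $\rho$ up raises $r$ merges by $\half$ each. By Lemma~\ref{lem:cost},
\[
\OPT(w^+)=\OPT(w^\circ)+r/2 .
\]
If $i$ has depth $d$ in an optimal tree for $w^\circ$, that tree shows $\OPT(w^+)\le\OPT(w^\circ)+d/2$. Hence $r\le d$. By Fact~\ref{fact:depth}, $r\le2\log(2W/w_i)+2$, where $W$ and $w_i$ refer to $w^+$. Together with Lemmas~\ref{lem:navigate} and~\ref{lem:repair}, this proves our main result.

\begin{theorem}
\label{thm:main}
There is a deterministic data structure of $O(n\log n)$ words that represents an optimal alphabetic tree for the current weights, with the following worst-case bounds.
\begin{enumerate}
\item Raising or lowering $w_i$ by one, or inserting or deleting an element $e_i$ of weight one, takes $O(\log(2W/w_i)\log^3n)$ time and compares no elements. Here $W$ and $w_i$ are the larger of their values before and after the update.
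\item The optimal cost is reported in $O(1)$ time. A child of a node of the tree is found in $O(\log^3n)$ time.
\item A search for an element of depth $d_i$ makes exactly $d_i$ comparisons and takes $O(d_i\log W\log^3n)$ time.
\end{enumerate}
\end{theorem}

\section{Lower Bounds}
\label{sec:lower}
All three bounds use the standard Lagrangian form of Kraft's equality. Fix an integer $D$ and a number $\lambda>0$. A leaf of depth $d$ occupies $2^{D-d}$ \emph{units}, and the leaves of a tree occupy $2^D$ units in total. The cost of a tree is therefore
\[
\sum_i\bigl(w_id_i+\lambda2^{D-d_i}\bigr)-\lambda2^D .
\]
The $i$-th term is minimized exactly when $\lambda2^{D-d_i-1}\le w_i\le\lambda2^{D-d_i}$. We call such a depth \emph{good}. If some tree has only good depths, then the optimal trees are precisely the trees with only good depths.

Lay out the leaves from left to right, starting at position $0$. A sequence of depths $D$ and $D-1$ describes a tree if and only if it fills $2^D$ units and every leaf of depth $D-1$ starts at an even position. In this tree the internal node that separates two leaves at position $t$ has depth $D-1-\nu(t)$, where $2^{\nu(t)}$ is the largest power of two dividing $t$.

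\subsection{Explicit Trees}
Let $k\ge4$ be a power of two, and let $n=6k$, $2^D=8k$ and $\lambda=4$. With $20k$ accesses we give weight $3$ to the first $4k$ leaves and weight $4$ to the last $2k$. In round $j=1,\dots,k$, four more accesses raise leaves $2j-1$ and $2j$ to weight $5$.

The only good depth is $D$ for weight $3$ and $D-1$ for weight $5$. Both are good for weight $4$. After round $j\ge0$ we obtain a tree with good depths by putting the first $2j$ and the last $2k-2j$ leaves at depth $D-1$ and the others at depth $D$. So in every optimal tree the leaves $2k+1,\dots,4k$ have depth $D$ and start at position $2k+2j$. They form at least $k/2-1$ disjoint complete subtrees with four leaves, aligned at multiples of four units. Each round shifts these leaves by two units, so none of those subtrees existed before the round. A node in each of them must have been written.

\begin{theorem}
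\label{thm:explicit}
For infinitely many $n$ there is a sequence of $4n$ accesses to $n$ elements on which every algorithm that keeps an optimal tree explicitly, with child pointers, writes $\Omega(n^2)$ nodes.
\end{theorem}

\subsection{Arbitrary Weight Changes}
In the OMv problem we are given a Boolean $k\times k$ matrix $A$ and then $k$ vectors $v$. Each product $Av$ must be output before the next vector arrives. The OMv conjecture~\cite{HKNS} states that this cannot be done in time $O(k^{3-\eps})$ for any $\eps>0$.

Let $M=12k+12$. For $c=1,\dots,k$ we create a group of leaves with weights $s_c,z_{c,1},\dots,z_{c,2k+1}$, in this order. Here $z_{c,t}=M+3t$ for odd $t$, and $z_{c,2j}=M+6j+A_{jc}$. Given $v$, we set $s_c=M$ if $v_c=0$ and $s_c=M+6k+6$ if $v_c=1$. All these weights lie in $[M,3M/2]$. A run processes these leaves before any package, and pairs them into $q=k(k+1)$ packages with weights in $[2M,3M]$.

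The groups do not interact before level $M+6k+3$. Group $c$ forms the pairs $(s_c,z_{c,1})$, $(z_{c,2},z_{c,3}),\dots$ if $v_c=0$, and the pairs $(z_{c,1},z_{c,2})$, $(z_{c,3},z_{c,4}),\dots$ if $v_c=1$. For $j\le k$, its $j$-th pair has weight in $[2M+12j-9,\,2M+12j-2]$. All other packages weigh at least $2M+12k$. So the $jk$ lightest packages have total weight
\[
S_j=\sum_c\sum_{t<2j}z_{c,t}+kM+6j\sum_cv_c+\sum_cA_{jc}v_c .
\]
After $O(k^2)$ preprocessing, $S_j$ reveals entry $j$ of $Av$.

To read $S_j$, let $2^D$ be the least power of two that is at least $2q$. For each bit $p$ that is set in $2^D-2q+jk$, append a leaf of weight $7M2^p/4$ at the right end, in increasing order of $p$. Once the groups have been processed, the run has only one component. From then on it is Huffman's algorithm on the $q$ packages and the appended leaves. Let $\lambda\in[2M,3M]$ be the weight of the $jk$-th lightest package. Depth $D$ is good for the $jk$ lightest packages, depth $D-1$ for the other packages, and depth $D-p$ for the leaf of bit $p$. These depths fill exactly $2^D$ units, so they are optimal for Huffman's problem. If $G$ is the total weight of the groups, Lemma~\ref{lem:cost} gives
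\[
\OPT=DG+S_j+\sum_p(D-p)\,7M2^p/4 .
\]
We thus obtain $S_j$ from $\OPT$ with $O(\log k)$ insertions and deletions. The whole OMv instance is solved with $O(k^2\log k)$ operations on $n=\Theta(k^2)$ leaves.

\begin{theorem}
\label{thm:omv}
Allow updates that set a weight arbitrarily, or that insert or delete a leaf of arbitrary weight, with all weights polynomial in $n$. If $\OPT$ can be maintained in $O(n^{1/2-\eps})$ amortized time per operation for some $\eps>0$, then the OMv conjecture is false.
\end{theorem}

\subsection{Keys in Internal Nodes}
In Knuth's model~\cite{Knuth71} the leaves are the \emph{gaps} between $n$ \emph{keys}, and the keys are the internal nodes. Both have nonnegative weights. A gap costs its weight times its depth, and a key costs its weight times its depth plus one. We reduce from Orthogonal Vectors: given two sets of $N_0$ vectors in $\{0,1\}^\delta$, decide whether a vector of the first set is orthogonal to a vector of the second. The Strong Exponential Time Hypothesis (SETH) rules out time $N_0^{2-\eps}\delta^{O(1)}$ for this problem~\cite{Williams}.

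Let $a_0,\dots,a_{N-1}\in\{0,1\}^\delta$, where $N\ge2$ is a power of two. Let $P=2N$, and let $2^D$ be the least power of two that is at least $4P(\delta+2)$. Put $Q=D(2P+1)\delta+1$ and $\lambda=4Q$. We use \emph{deep}, \emph{flexible} and \emph{shallow} gaps, with base weights $3Q$, $4Q$ and $5Q$. The good depth is $D$ for a deep gap and $D-1$ for a shallow gap. Both depths are good for a flexible gap, which we call \emph{raised} if it has depth $D-1$. Any other depth increases the cost of the base weights by at least $Q$. From left to right the gaps are:
\begin{itemize}
\item $P-2$ flexible gaps and $3P+2$ deep gaps;
\item for $c=1,\dots,\delta$, a \emph{gadget} consisting of a shallow gap, a flexible gap $\alpha_c$, $4P-5$ deep gaps, and a flexible gap $\beta_c$;
\item a shallow gap, $P-2$ flexible gaps, and $2^D-4P(\delta+1)-2P+2$ deep gaps.
\end{itemize}
Consider a tree with good depths. Shallow gaps start at even positions. Hence an even number $2r$ of gaps in the first part are raised, where $0\le r<N$. For the same reason exactly one of $\alpha_c,\beta_c$ is raised, so gadget $c$ fills $4P$ units and starts at $4Pc+2r$. Let $\eta_c=1$ if $\alpha_c$ is raised, and $\eta_c=0$ otherwise. Every choice of $r$ and the $\eta_c$ is feasible: raise the first $2r$ flexible gaps of the first part and the first $P-2-2r$ of the last part.

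The key after the $j$-th deep gap of gadget $c$ is at position $(4Pc+3+j)+(2r+\eta_c)$. We call the first term its \emph{home} and the second the \emph{shift} of the gadget. For $0\le s<P$ define $g_c(s)=0$ if $s$ is even, and $g_c(s)=a_{(s-1)/2}[c]$ if $s$ is odd. Give weight $1-g_c(s)$ to the key with home $4Pc+2P-s$, and weight $1+g_c(s)$ to the key with home $4Pc+3P-s$. All other keys have weight zero.

A key at position $t$ costs its weight times $D-\nu(t)$. Let the shift be $s'$. For $s\ne s'$, the two keys of $s$ together cost $2(D-\nu(s'-s))$. The sum of these terms does not depend on $s'$, because $s'-s$ runs over the nonzero residues modulo $P$. For $s=s'$, the two positions have $\nu=\log P+1$ and $\nu=\log P$, so the two keys cost a constant plus $g_c(s')$. The keys of gadget $c$ thus cost a constant plus $\eta_ca_r[c]$.

Given a vector $b\in\{0,1\}^\delta$, we add $b[c]$ to the weight of $\alpha_c$ for each $c$. This adds $b[c](D-\eta_c)$ to the cost. In a tree with good depths, the keys and these additions cost less than $Q$ in total. So every optimal tree has good depths for the base weights. The minimum of $\eta_c(a_r[c]-b[c])$ over $\eta_c$ is $a_r[c]b[c]-b[c]$. If $\OPT(b)$ denotes the optimal cost in Knuth's model, we get
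\[
\OPT(b)=\OPT(0)+(D-1)\sum_cb[c]+\min_r\,\langle a_r,b\rangle .
\]
Moreover, the search path to the first gap of gadget $1$ in any optimal tree gives its position $4P+2r$, and hence a minimizing $r$. So $O(\delta)$ unit changes and one query decide whether $b$ is orthogonal to some $a_r$. The instance has $n=\Theta(N\delta)$ keys.

Suppose that a data structure has preprocessing time $O(n^\gamma)$ and amortized operation time $O(n^{1-\eps})$, with $\gamma\ge1$ and $0<\eps\le1$. As in~\cite{AV}, split the first set into groups of $N=\Theta(N_0^{1/\gamma})$ vectors, padding the last group with copies. Build one structure per group and try every vector of the second set on it. This takes time $N_0^{2-\eps/\gamma}\delta^{O(1)}$.

\begin{theorem}
\label{thm:knuth}
Consider Knuth's model with polynomially bounded weights that change by $\pm1$. Suppose that a data structure with polynomial preprocessing time reports either the optimal cost or search paths in an optimal tree. If it takes $O(n^{1-\eps})$ amortized time per operation for some $\eps>0$, then SETH is false.
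\end{theorem}

\begin{thebibliography}{99}
\small
\bibitem{AV} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In \emph{FOCS}, 2014.
\bibitem{BDV} R.~Bruno, R.~De Prisco, and U.~Vaccaro. Old and new results on alphabetic codes. arXiv:2504.05959, 2025.
\bibitem{DS} P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. In \emph{STOC}, 1987.
\bibitem{Faller} N.~Faller. An adaptive system for data compression. In \emph{7th Asilomar Conference on Circuits, Systems and Computers}, 1973.
\bibitem{Gagie04} T.~Gagie. Dynamic Shannon coding. In \emph{ESA}, 2004.
\bibitem{Gagie21} T.~Gagie. Worst-case optimal adaptive alphabetic prefix-free coding. arXiv:2109.02997, revised version.
\bibitem{GN} T.~Gagie and Y.~Nekrich. Worst-case optimal adaptive prefix coding. In \emph{WADS}, 2009.
\bibitem{Gallager} R.~G. Gallager. Variations on a theme by Huffman. \emph{IEEE Trans. Inform. Theory}, 24(6), 1978.
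\bibitem{GW} A.~M. Garsia and M.~L. Wachs. A new algorithm for minimum cost binary trees. \emph{SIAM J. Comput.}, 6(4), 1977.
\bibitem{GM} E.~N. Gilbert and E.~F. Moore. Variable-length binary encodings. \emph{Bell System Tech. J.}, 38(4), 1959.
\bibitem{GILMN} M.~Golin, J.~Iacono, S.~Langerman, J.~I. Munro, and Y.~Nekrich. Dynamic trees with almost-optimal access cost. In \emph{ESA}, 2018. arXiv:1806.10498.
\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015.
\bibitem{HT} T.~C. Hu and A.~C. Tucker. Optimal computer search trees and variable-length alphabetical codes. \emph{SIAM J. Appl. Math.}, 21(4), 1971.
\bibitem{KM} M.~Klawe and B.~Mumey. Upper and lower bounds on constructing alphabetic binary trees. \emph{SIAM J. Discrete Math.}, 8(4), 1995.
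\bibitem{Knuth71} D.~E. Knuth. Optimum binary search trees. \emph{Acta Informatica}, 1(1), 1971.
\bibitem{Knuth85} D.~E. Knuth. Dynamic Huffman coding. \emph{J. Algorithms}, 6(2), 1985.
\bibitem{TAOCP} D.~E. Knuth. \emph{The Art of Computer Programming}, volume~3. Addison-Wesley, second edition, 1998.
\bibitem{LP} L.~L. Larmore and T.~M. Przytycka. The optimal alphabetic tree problem revisited. \emph{J. Algorithms}, 28(1), 1998.
\bibitem{Mehlhorn} K.~Mehlhorn. Dynamic binary search. \emph{SIAM J. Comput.}, 8(2), 1979.
\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. Self-adjusting binary search trees. \emph{J. ACM}, 32(3), 1985.
\bibitem{Vitter} J.~S. Vitter. Design and analysis of dynamic Huffman codes. \emph{J. ACM}, 34(4), 1987.
\bibitem{WL} D.~E. Willard and G.~S. Lueker. Adding range restriction capability to dynamic data structures. \emph{J. ACM}, 32(3), 1985.
\bibitem{Williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.}, 348(2--3), 2005.
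\end{thebibliography}

\appendix
\section{Appendix}
\subsection{Alphabetic Codes}
\label{app:codes}
The paths of $T$ form an optimal alphabetic code. The data structure is deterministic, so an encoder and a decoder that perform the same updates hold the same code. Decoding takes one move to a child per bit.

To encode $e_i$, start with $([1,n],+\infty)$ and repeatedly pass to the piece that contains $i$, until that piece is a free leaf. This takes $d_i$ steps. Let $o_k$ be the number of trees that precede the piece in step $k$. Put $j_{d_i+1}=1$ and $j_k=\lceil(o_k+j_{k+1})/2\rceil$. The ancestor of $i$ at depth $k$ is tree number $o_k+j_{k+1}$ in the sequence supplied in step $k$. So bit $k$ of the codeword is $0$ exactly when this number is odd. Encoding and decoding both take $O(d_i\log^3n)$ time.

Now consider a text of length $m$ and empirical entropy $H$, in which $e_i$ occurs $m_i$ times. Initially we insert all $n$ symbols with weight one. By Fact~\ref{fact:depth} and Theorem~\ref{thm:main}, coding a symbol and raising its weight take $O(\log(2W/w_i)\log^3n)$ time for the current $W$ and $w_i$. Over the whole text, the terms $\log(W/w_i)$ sum to
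\[
\log\frac{(n+m-1)!}{(n-1)!\,\prod_im_i!}\;\le\;n+m+mH .
\]

\begin{theorem}
\label{thm:code}
A text can be encoded and decoded in one pass so that each symbol is coded with an alphabetic code that is optimal for the frequencies in the preceding text, each increased by one. The total time is $O(m(H+1)\log^3n+n\log^4n)$.
\end{theorem}

\subsection{Proof of Fact~\ref{fact:depth}}
\label{app:depth}
\begin{proof}
Let $v$ be an internal node of an optimal tree that has a grandparent, and let $u$ be the sibling of the parent of $v$. A single or a double rotation at the grandparent moves all leaves of $v$ up by one and all leaves of $u$ down by one, and changes no other depth. By optimality $w(u)\ge w(v)$, so the grandparent weighs at least $2w(v)$. Starting from the parent of leaf $i$, we get $W\ge2^{\lfloor(d_i-1)/2\rfloor}w_i$.
\end{proof}

\end{document}
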